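\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Sp{\mathrm{Sp}}
\def\lct{\mathrm{lct}}
\def\Sym{\mathrm{Sym}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{The $\alpha$-invariant of $\P^8$ with respect to $3^4:\Sp_4(3)$ is $4/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{Throughout, the ground field is $\C$ and varieties are projective.}

\begin{document}

\begin{abstract}
We show that Tian's $\alpha$-invariant of $\P^{3^g-1}$ with respect to the group $3^{2g}:\Sp_{2g}(3)$ equals $4/3^{g-1}$ for every $g\ge 2$. For $g=2$ this confirms a prediction of Cheltsov and Shramov.
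\end{abstract}

\maketitle

Let $G\subset\SL_{r+1}(\C)$ be a finite group, and let $\bar G$ be its image in $\mathrm{Aut}(\P^r)$. Tian's invariant $\alpha_{\bar G}(\P^r)$ measures how badly $\bar G$-invariant K\"ahler potentials on $\P^r$ can degenerate (see \cite{Ti87}). When it exceeds $1$, the K\"ahler--Ricci iteration that starts from a $\bar G$-invariant metric converges smoothly to a K\"ahler--Einstein metric (see \cite{Rub08}), and the singularity $\C^{r+1}/G$ is exceptional in the sense of Shokurov (see \cite{ChSh09}). This invariant has an algebraic description.

\begin{theorem}[{\cite[Theorem~A.3]{ChSh08}}]
\label{theorem:alpha}
The number $\alpha_{\bar G}(\P^r)$ equals the supremum $\lct(\P^r,\bar G)$ of those $\lambda$ for which $(\P^r,\lambda D)$ is log canonical for all effective $\bar G$-invariant $\Q$-divisors $D\sim_{\Q}-K_{\P^r}$.
\end{theorem}

In particular, a semi-invariant of $G$ of degree $m$ gives the bound $\alpha_{\bar G}(\P^r)\le m/(r+1)$.

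\begin{question}
\label{question:sharp}
For which groups does a semi-invariant of the smallest degree give the exact value of $\alpha_{\bar G}(\P^r)$?
\end{question}

Primitivity of $G$ is not enough for this (see \cite[Example~3.25]{ChSh09}). We study Question~\ref{question:sharp} for the group that Cheltsov and Shramov used to construct an exceptional quotient singularity of dimension nine.

\begin{theorem}[{\cite{ChSh11}}]
\label{theorem:old}
For the subgroup $G\cong 3^{1+4}:\Sp_4(3)$ of $\SL_9(\C)$, one has $10/9\le\alpha_{\bar G}(\P^8)\le 4/3$.
\end{theorem}

The upper bound comes from an invariant of degree $12$, and it is predicted in \cite{ChSh11} to be the true value. We prove this prediction, together with its analogue for the normalizers of all larger Heisenberg groups of exponent $3$.

\begin{theorem}
\label{theorem:main}
Let $g\ge 2$, and let $G\cong 3^{1+2g}:\Sp_{2g}(3)$ be embedded in $\SL_{3^g}(\C)$ by the Heisenberg--Weil representation. Then
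$$
\alpha_{\bar G}\big(\P^{3^g-1}\big)=\frac{4}{3^{g-1}}.
$$
In particular, $\alpha_{\bar G}(\P^8)=4/3$ for the group of Theorem~\ref{theorem:old}.
\end{theorem}

Thus every effective $\bar G$-invariant $\Q$-divisor of degree $12$ gives a log canonical pair. For $g=2$, the hypersurfaces of degree $12$ are not the only extremal divisors. The cubic forms invariant under $3^{1+4}$ span a five-dimensional space, and Giovenzana, Rojas and Song showed that they cut out a fourfold $\Sigma\subset\P^8$ of degree $45$ (see \cite[Theorem~A]{GRS}).

\begin{corollary}
\label{corollary:cubics}
The ideal sheaf on $\P^8$ generated by these cubic forms has log canonical threshold $4$.
\end{corollary}

\begin{proof}
The threshold is at most $\mathrm{codim}(\Sigma)=4$. If $F$ is the divisor of one of the cubics, then $\frac{4}{|G|}\sum_{\gamma\in G}\gamma(F)$ is log canonical by Theorem~\ref{theorem:main}. This gives the opposite inequality.
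\end{proof}

Let us compare Theorem~\ref{theorem:main} with earlier work. The bound $\alpha_{\bar G}(\P^r)\ge (r+2)/(r+1)$ for groups that give exceptional singularities was proved for $r\le 5$ in \cite{ChSh09} and \cite{ChSh10}, following \cite{MarPr99}. The lower bound in Theorem~\ref{theorem:old} has the same form. General upper bounds follow from the results of Thompson \cite{Th81} and Tiep \cite{Tiep16} on semi-invariants. We know of no previous improvement of either bound in Theorem~\ref{theorem:old}.

Our proof follows the strategy of \cite{ChSh11}: we study the Hilbert polynomial of an invariant minimal log canonical center. The use of its finite differences and of congruences modulo $9$ also comes from that paper. To reach $4/3$, one has to give up Nadel vanishing in degrees $1$ and $2$. We make up for this in two ways. First, we show that the ideal of the center contains no quintics, using the fact that it is prime (Lemma~\ref{lemma:quintics}). Second, we derive inequalities for the Hilbert polynomial (Lemma~\ref{lemma:positivity}) from the theorem of Eisenbud and Schreyer on cohomology tables \cite{ES09}; for related inequalities on Hilbert functions see \cite{BS15}. No computer search is needed. The only machine computation we rely on is the published one quoted in Lemma~\ref{lemma:splitting}.

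\medskip

The rest of the paper is the proof of Theorem~\ref{theorem:main}. We begin with properties of the group, then construct the center, and then treat the cases $g=2$ and $g\ge 3$ in turn.

Put $A=\F_3^g$, $M=3^g$ and $\omega=e^{2\pi\sqrt{-1}/3}$. Let $R=\bigoplus R_m$ be the polynomial ring in variables $x_v$, where $v\in A$. Let $\tilde G\subset\GL_M(\C)$ be generated by the scalars and by the following substitutions:
\begin{itemize}
\item[(a)] $x_v\mapsto x_{\gamma(v)}$, where $\gamma$ is an affine automorphism of $A$;
\item[(b)] $x_v\mapsto\omega^{Q(v)}x_v$, where $Q\colon A\to\F_3$ is a polynomial of degree at most $2$;
\item[(c)] the Fourier transform $x_{(i,v')}\mapsto\sum_{j\in\F_3}\omega^{ij}x_{(j,v')}$.
\end{itemize}
The translations and the substitutions (b) with $\deg Q\le 1$ generate the Heisenberg group $N\cong 3^{1+2g}$, which acts irreducibly. Its center $Z$ is generated by the scalar $\omega$. It is classical (see \cite{BRW61}) that $\tilde G$ is the normalizer of $N$, that $G=[\tilde G,\tilde G]$ is a perfect group isomorphic to $N:\Sp_{2g}(3)$ with center $Z$, and that $\tilde G=\C^*\cdot G$. This is the group of Theorem~\ref{theorem:main}. The groups $G$ and $\tilde G$ have the same invariant subspaces in $R_m$. The substitutions (b) lie in $G$, because the polynomials $Q\circ\gamma-Q$ span all polynomials of degree at most $2$.

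The $N$-invariant cubics have a basis
$$
F_u=\sum_{v\in A}x_vx_{v+u}x_{v-u},\qquad u\in A/\{\pm1\}.
$$

\begin{lemma}
\label{lemma:Heisenberg}
Let $W$ be a finite-dimensional representation of $G$.
\begin{itemize}
\item[(i)] If $Z$ acts on $W$ by a non-trivial character, then $W\cong R_1\otimes J$ or $W\cong R_1^{\vee}\otimes J$ for a representation $J$ of $G/N$. In particular, $M$ divides $\dim W$.
\item[(ii)] If $Z$ acts trivially, then $M^2-1$ divides $\dim W-\dim W^N$.
\item[(iii)] If $W\subset R_m^N$, then the multiplication $R_1\otimes W\to R_{m+1}$ is injective.
\end{itemize}
\end{lemma}

\begin{proof}
The only irreducible representations of $N$ that are non-trivial on $Z$ are $R_1$ and $R_1^\vee$, which gives (i). The non-trivial characters of $N/Z$ form one $G$-orbit, which gives (ii). In (iii), the kernel is $N$-invariant, so it equals $R_1\otimes W'$ for a subspace $W'\subset W$. Since $R$ is a domain, $W'=0$.
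\end{proof}

\begin{lemma}[{\cite[Lemmas~16 and~17]{ChSh11}}]
\label{lemma:splitting}
Let $g=2$. Then $G$ has no semi-invariants of positive degree less than $12$. The irreducible summands of $R_m$ have the following dimensions, where $a\times b$ stands for $a$ summands of dimension $b$:
$$
\begin{array}{c|l}
m=3&5,\ 160\\
m=5&36,\ 90,\ 135,\ 216,\ 270,\ 540\\
m=6&4,\ 15,\ 24,\ 2\times80,\ 3\times240,\ 3\times480,\ 640\\
m=7&9,\ 36,\ 3\times135,\ 3\times180,\ 3\times216,\ 270,\ 324,\ 405,\\
&3\times540,\ 720,\ 2\times729.
\end{array}
$$
Every irreducible summand of $R_8$ has dimension at least $36$.
\end{lemma}

The next lemma uses reduction modulo a prime that does not divide $|G|$, an idea borrowed from \cite{Th81}.

\begin{lemma}
\label{lemma:Frobenius}
Let $g=2$. Then the forms in the unique nine-dimensional subrepresentation of $R_7$ have no common zeros in $\P^8$.
\end{lemma}

\begin{proof}
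The substitutions (a), (b), (c) lie in $\GL_9(\Z[\omega,1/3])$, and hence so does $G$. Let $\mathfrak p$ be a prime of $\Z[\omega]$ over $7$. Its residue field is $\F_7$, and $7$ does not divide $|G|=2^7\cdot3^9\cdot5$. Define polynomial self-maps of $\C^9$ by
$$
\Phi(x)=\big(x_v^7\big)_{v\in A},\qquad
\Psi=\frac{1}{|G|}\sum_{\gamma\in G}\gamma^{-1}\circ\Phi\circ\gamma.
$$
Then $\Psi$ is $G$-equivariant. Modulo $\mathfrak p$, the map $\Phi$ commutes with $\GL_9(\F_7)$, so $\Psi\equiv\Phi$. Thus the resultant of the nine components of $\Psi$ is $1$ modulo $\mathfrak p$. So these components have no common zeros in $\P^8$, and they span a nine-dimensional subrepresentation.
\end{proof}

Define the \emph{weight} of a monomial $x_{v_1}\cdots x_{v_m}$ to be
$$
\Big(\sum v_i,\ \sum v_i^2\Big)\in A\oplus\Sym^2A.
$$
For example, $x_vx_{v+u}x_{v-u}$ has weight $(0,-u^2)$. The weight spaces of $R_m$ are the common eigenspaces of the substitutions (b). So every subrepresentation of $R_m$ is the sum of its intersections with the weight spaces.

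\begin{lemma}
\label{lemma:twelve}
For every $g\ge2$, the smallest positive degree of a semi-invariant of $G$ is $12$.
\end{lemma}

\begin{proof}
Let $\mathcal C\subset\F_3^{12}$ be a self-dual code containing $(1,\ldots,1)$, such as the extended ternary Golay code in suitable coordinates. Its weight enumerator
$$
\sum_{c^1,\ldots,c^g\in\mathcal C}\ \prod_{i=1}^{12}x_{(c^1_i,\ldots,c^g_i)}
$$
is fixed by (a) and (b), and (c) multiplies it by a scalar by the MacWilliams identity (see \cite{NRS06}). So it is a semi-invariant of degree $12$.

Suppose that $f$ is a semi-invariant of degree $1\le m\le 11$. Since $G$ is perfect, $f$ is invariant. Hence $3$ divides $m$, and $f$ has weight $(0,0)$. Take a monomial $\mu=x_{v_1}\cdots x_{v_m}$ of $f$, and let $B$ be the affine span of the points $v_i$. The vectors $(\ell(v_1),\ldots,\ell(v_m))$, where $\ell$ is an affine function, form a self-orthogonal code of dimension $\dim B+1\le m/2$.

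If $\dim B\le2$, we may assume that $B\subset\F_3^2\times\{0\}$. Setting the variables outside this plane to zero, we get a non-zero semi-invariant of degree $m$ for $g=2$, contrary to Lemma~\ref{lemma:splitting}. So $\dim B=3$ and $m=9$.

All Hamming weights in our code are divisible by $3$. By the Griesmer bound, a ternary code of dimension $4$ and minimum distance at least $6$ has length at least $10$. So some affine function $\ell$ is non-zero at exactly three of the points, say $v_1,v_2,v_3$. Self-orthogonality shows first that its three values are equal, and then that $v_1+v_2+v_3=0$. Write these points as $v_1$ and $v_1\pm u$.

The other six points lie in the plane $B'=B\cap\{\ell=0\}$. Together with any triple $b,b\pm u$ in $B'$, they give a monomial of degree $9$ and weight $(0,0)$. Its exponents modulo $3$ form a function on $B'$ that is orthogonal to all polynomials of degree at most $2$, and such a function is affine.

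If $u=0$, this affine function is zero, as otherwise it would account for at least nine points instead of six. Then $\mu$ is a product of three cubes, contrary to $\dim B=3$. So $u\ne0$. The function is constant in the direction $u$, as otherwise each of the three lines of $B'$ in this direction would carry at least three of the six points. Hence $\mu$ is a product of three factors of the form $x_{a_i}^3$ or $x_{a_i}x_{a_i+u}x_{a_i-u}$, where $i=1,2,3$.

Since $\dim B=3$, there is an affine reflection $\sigma$ of $A$ that fixes $a_1,a_2,a_3$ and reverses $u$. It fixes $\mu$. As a substitution, $\sigma$ is a product of $3^{g-1}$ transpositions, so $\det\sigma=-1$. Choose a scalar $\lambda$ with $\lambda\sigma\in G$. Then $\lambda^2\in Z$, so $(\lambda\sigma)^3=\pm\sigma$, and taking determinants we see that $-\sigma\in G$. Thus $\sigma(f)=-f$, which contradicts $\sigma(\mu)=\mu$.
\end{proof}

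We will also need a list of quintic monomials.

\begin{remark}
\label{remark:table}
Let $g=2$, and let $u,w$ be a basis of $A$. Write $x_{ij}$ for $x_{iu+jw}$, and put $p_j=x_{0j}x_{1j}x_{2j}$ and $r_i=x_{i0}x_{i1}x_{i2}$. The group $\GL_2(\F_3)$ has five orbits on $\Sym^2A$. For a representative $\theta$ of each, the quintic monomials of weight $(0,\theta)$ are as follows:
$$
\begin{array}{c|c|l|c}
\theta&\text{orbit}&\text{monomials}&\text{number}\\ \hline
0&1&x_{00}^2x_v^3&9\\
u^2&4&x_{10}x_{20}p_j&3\\
-u^2&4&x_{10}x_{20}x_v^3,\ \ x_{00}^2p_1,\ \ x_{00}^2p_2&11\\
-u^2-w^2&6&x_{10}x_{20}r_i,\ \ x_{01}x_{02}p_1,\ \ x_{01}x_{02}p_2&5\\
uw&12&\mu_1,\ \mu_2,\ \mu_3,\ \mu_4&4
\end{array}
$$
Here
$$
\mu_1=x_{00}x_{11}^2x_{10}x_{01},\quad
\mu_2=x_{00}x_{22}^2x_{20}x_{02},\quad
\mu_3=x_{10}^2x_{02}^2x_{12},\quad
\mu_4=x_{20}^2x_{01}^2x_{21}.
$$
Indeed, the listed monomials have the stated weights. In degree $5$, translations permute the nine values of the first component of the weight transitively. So this component vanishes for $1287/9=143$ monomials. The list is complete because $9+4\cdot3+4\cdot11+6\cdot5+12\cdot4=143$.
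\end{remark}

The last preliminary result does not involve the group. For a polynomial $h$, put $\Delta h(m)=h(m+1)-h(m)$.

\begin{lemma}
\label{lemma:positivity}
Let $V\subset\P^r$ be an irreducible variety of dimension $n\ge1$ with rational singularities, and put $h(m)=\chi(\OO_V(m))$. Let $t\ge0$ be an integer such that $H^i(\OO_V(m))=0$ for all $i>0$ and $m\ge t$. Put
$$
\rho_i=\Delta^ih(t)\Big/\binom{n+t}{i+t},\qquad 0\le i\le n.
$$
Then for every $0\le j\le n$ one has
\begin{equation*}
\sum_{i=0}^j(-1)^{j-i}\binom ji\rho_i\ge0.\tag{$P_j$}
\end{equation*}
\end{lemma}

\begin{proof}
Let $\pi\colon V\to\P^n$ be a finite linear projection. Since $V$ is Cohen--Macaulay, $\mathcal E=\pi_*\OO_V$ is a vector bundle. We have $H^i(\mathcal E(m))=0$ for $i>0$ and $m\ge t$. We also have $H^i(\mathcal E(m))=0$ for $i<n$ and $m<0$, by Kawamata--Viehweg vanishing on a resolution of $V$.

To a monic polynomial $p$ of degree $n$ with distinct integer roots one attaches a \emph{supernatural table}. Its entry at $(i,m)$ is $|p(m)|$ if exactly $i$ roots exceed $m$, and is zero otherwise. By \cite[Theorem~0.5]{ES09}, the table $h^i(\mathcal E(m))$ of any vector bundle on $\P^n$ is a finite linear combination of supernatural tables with positive coefficients. Then $h$ is the same combination of the corresponding polynomials.

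Let $p$ occur in this combination, and let $m$ be an integer with $p(m)\ne0$. By the two vanishing statements, no root exceeds $m$ if $m\ge t$, and all roots exceed $m$ if $m<0$. So $p$ is the product of some polynomial
$$
p_{a,b}(m)=\prod_{l=0}^{a-1}(m-t-l)\prod_{l=1}^{b}(m+l)
$$
and of factors $m-z$ with $0\le z<t$. Any such $z$ lies between $-b-1$ and $t+a$, so $(m-z)p_{a,b}$ is a convex combination of $p_{a+1,b}$ and $p_{a,b+1}$. Absorbing these factors one by one, we obtain
$$
h(m)=\sum_{j=0}^n\beta_j\binom{m-t}{j}\binom{m+n-j}{n-j},\qquad\beta_j\ge0.
$$
The Leibniz rule $\Delta^i(f_1f_2)(t)=\sum_l\binom il\Delta^lf_1(t)\,\Delta^{i-l}f_2(t+l)$ now gives $\rho_i=\sum_j\binom ij\beta_j$. By binomial inversion, the left hand side of $(P_j)$ is $\beta_j$.
\end{proof}

\medskip

We now construct the center. Lemma~\ref{lemma:twelve} gives $\lct(\P^{M-1},\bar G)\le12/M$. By Theorem~\ref{theorem:alpha}, it remains to derive a contradiction from the assumption that this inequality is strict.

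Under this assumption, there is an effective $\bar G$-invariant $\Q$-divisor $D$ of degree $e<12$ such that $(\P^{M-1},D)$ is log canonical but not Kawamata log terminal. Let $S$ be a minimal log canonical center, and let $V$ be the union of its $\bar G$-translates. By Lemma~\ref{lemma:twelve}, $S$ is not a divisor. By equivariant tie-breaking \cite[Lemma~2.8]{ChSh09}, we may change $D$, keeping $e<12$, so that the translates of $S$ are the only log canonical centers. They are pairwise disjoint by \cite[Proposition~1.5]{Kaw97}.

Let $I=\bigoplus I_m\subset R$ be the ideal of $V$, and put
$$
n=\dim V,\qquad d=\deg V,\qquad q_m=\dim I_m,\qquad h(m)=\chi(\OO_V(m)).
$$
Since $R_1$ is irreducible, $q_1=0$. The multiplier ideal of $D$ is the ideal sheaf $\mathcal I_V$, so Nadel vanishing \cite[Theorem~9.4.8]{La04} gives
\begin{equation}
\label{equation:Nadel}
H^i(\mathcal I_V(m))=H^i(\OO_V(m))=0\quad\text{for $i>0$ and $m\ge12-M$.}
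\end{equation}

By Kawamata's subadjunction \cite[Theorem~1]{Kaw98}, $S$ is normal and has rational singularities. Moreover, for each rational $\epsilon>0$ there is an effective $\Q$-divisor $B_S$ with $K_S+B_S\sim_\Q(e-M+\epsilon)H$, where $H$ is a hyperplane section. Suppose that $V=S$ and $n\ge1$. Then a general curve section $C$ of $V$ is smooth and lies in the smooth locus of $V$, and adjunction gives
\begin{equation}
\label{equation:genus}
-2\chi(\OO_C)=\deg K_C<(n+11-M)d.
\end{equation}

\medskip

\emph{Suppose that $g=2$.} By \eqref{equation:Nadel}, for $m\ge3$ we have
$$
h(m)=h^0(\OO_V(m))=\binom{m+8}{8}-q_m.
$$
Lemma~\ref{lemma:Heisenberg}(i), applied to each cohomology group of $\OO_V(m)$, shows that $9$ divides $h(m)$ for every integer $m$ prime to $3$. Therefore, modulo $9$,
\begin{equation}
\label{equation:mod9}
\begin{gathered}
\Delta^4h(1)\equiv6h(3),\qquad \Delta^5h(1)\equiv h(6)-h(3),\\
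\Delta^7h(1)\equiv3\big(h(6)-h(3)\big).
\end{gathered}
\end{equation}

\begin{lemma}
\label{lemma:irreducible}
The variety $V$ is irreducible, and $1\le n\le6$.
\end{lemma}

\begin{proof}
We already know that $n\le6$. By Lemma~\ref{lemma:splitting}, $h(3)\in\{5,160,165\}$. Since $9$ divides $h(1)$, the polynomial $h$ is not constant, so $n\ge1$.

Let $\nu$ be the number of components of $V$. Then $\nu\cdot h^0(\OO_S(3))\le165$, so $\nu\le41$. Recall that proper subgroups of $\Sp_4(3)$ have index at least $27$ (see \cite{Atlas}). Let $L$ be the stabilizer of $S$ in $N/Z\cong\F_3^4$. If $L=0$, then $\nu\ge81$. If $L$ is a proper non-zero subspace, then it has at least $27$ conjugates. Each of them is the stabilizer of at least three components, so again $\nu\ge81$.

Hence $S$ is $N$-invariant, and so it spans $\P^8$. Then $h^0(\OO_S(3))\ge9$ and $\nu\le18$. Since $\nu$ is the index of a subgroup of $\Sp_4(3)$, we get $\nu=1$.
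\end{proof}

Thus $I$ is a prime ideal that contains no variable.

\begin{remark}
\label{remark:binomials}
The ideal $I$ contains no non-zero form with at most two monomials. Indeed, otherwise some non-trivial Laurent monomial of degree zero is constant on $V$. The exponents of all such monomials form a sublattice of $\{a\in\Z^A\mid\sum a_v=0\}$ that is invariant under the affine group. This group is doubly transitive on $A$, so the sublattice has finite index. This forces $n=0$.
\end{remark}

\begin{lemma}
\label{lemma:cubics}
One has $q_3=0$.
\end{lemma}

\begin{proof}
The $160$-dimensional summand of $R_3$ is the kernel of averaging over $N$. It contains the binomials $x_u^3-x_w^3$, so it is not contained in $I$. Thus, if $q_3\ne0$, then $I_3$ is spanned by the $F_u$, and $h(3)=160$. By \eqref{equation:mod9}, $\Delta^4h(1)\equiv6\pmod9$. In particular, $n\ge4$.

Consider the subspace $\P^4\subset\P^8$ given by $x_v=x_{-v}$, with coordinates $y_0=x_0$ and $y_1,\ldots,y_4$. It is preserved by the subgroup $\Sp_4(3)\subset G$ that commutes with $x_v\mapsto x_{-v}$. Up to non-zero factors, the five cubics $F_u$ restrict to the partial derivatives of the Burkhardt quartic
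$$
y_0^4+8y_0\big(y_1^3+y_2^3+y_3^3+y_4^3\big)+48y_1y_2y_3y_4.
$$
The singular locus of this quartic consists of $45$ ordinary double points, which form one orbit (see \cite[Chapter~5]{Hunt96}). So the cubics cut out a reduced orbit of $45$ points on $\P^4$. The scheme $V\cap\P^4$ is non-empty and invariant, so it coincides with this orbit. Hence $n=4$ and $\Delta^4h(1)=d=45$, which is not $6$ modulo $9$.
\end{proof}

\begin{lemma}
\label{lemma:quintics}
One has $q_4=q_5=0$.
\end{lemma}

\begin{proof}
We use the notation of Remark~\ref{remark:table}. Let $f\in I_5$ have weight $(0,\theta)$. Since $I$ is prime and $q_3=0$, the ideal $I$ contains no non-zero product of forms of degree at most $3$. This gives $f=0$ for $\theta=0$ and for $\theta=u^2$.

Let $\theta=-u^2$, so that $f=x_{10}x_{20}\sum a_vx_v^3+x_{00}^2(b_1p_1+b_2p_2)$. The maps $(i,j)\mapsto(\pm i+lj,j)$, where $l\in\F_3$, change $f$ by $x_{10}x_{20}$ times a cubic. So they fix $f$. Hence $\sum a_vx_v^3=b_0x_{00}^3+s$, where $s$ is invariant under translation by $u$. Then
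$$
x_{00}f=x_{00}^3(b_0p_0+b_1p_1+b_2p_2)+p_0s.
$$
Subtracting the translate of this form by $u$, we get
$$
\big(x_{00}^3-x_{10}^3\big)(b_0p_0+b_1p_1+b_2p_2)\in I.
$$
So all $b_j$ vanish. Then $f=x_{10}x_{20}s$, and therefore $f=0$.

Let $\theta=-u^2-w^2$. Then $x_{00}f$ lies in the span of the nine monomials $r_ip_j$. This span has the basis
$$
\Big(\sum_i\omega^{ai}r_i\Big)\Big(\sum_j\omega^{bj}p_j\Big),\qquad a,b\in\F_3,
$$
whose elements are eigenvectors of the group of translations with distinct characters. If $f\ne0$, then $I$ contains one of these products of cubics. So $f=0$.

Let $\theta=uw$, so that $f=\sum a_l\mu_l$. The map $(i,j)\mapsto(j,i)$ fixes $\mu_1$ and $\mu_2$, and swaps $\mu_3$ and $\mu_4$. So $a_3=a_4$ by Remark~\ref{remark:binomials}. The map $v\mapsto-v$ swaps both pairs, so $a_1=a_2$ as well. Since $\mu_1+\mu_2\notin I$, such forms $f$ span a space of dimension at most $1$.

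Applying affine automorphisms, we conclude that $q_5=0$ or $q_5=9\cdot12=108$. By Lemma~\ref{lemma:splitting}, $R_5$ has no subrepresentation of dimension $108$. So $q_5=0$, and hence $q_4=0$.
\end{proof}

\begin{lemma}
\label{lemma:sextics}
Put $a=\dim I_6^N$.
\begin{itemize}
\item[(i)] One has $a\in\{0,4,24,28\}$ and $q_6=a+80b$ for an integer $b\ge0$.
\item[(ii)] One has $q_6\equiv0\pmod3$. If $n\le4$, then $q_6\equiv3\pmod9$.
\item[(iii)] One has $q_7\ge9a$. The space $I_7$ does not contain the nine-dimensional summand of $R_7$. It contains the $36$-dimensional summand if and only if $a\in\{4,28\}$.
\end{itemize}
In particular, if $q_6=0$, then $q_7=0$ or $q_7\ge135$.
\end{lemma}

\begin{proof}
Let $W_4$, $W_{15}$ and $W_{24}$ be the summands of $R_6$ of dimensions $4$, $15$ and $24$. They consist of $N$-invariants by Lemma~\ref{lemma:Heisenberg}(ii). Every non-central element of $N$ has the eigenvalues $1,\omega,\omega^2$ on $R_1$, each with multiplicity $3$, so its trace on $R_6$ is $6$. Hence $\dim R_6^N=(3003+80\cdot6)/81=43$, and $R_6^N=W_4\oplus W_{15}\oplus W_{24}$.

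The products $F_uF_w$ span a subrepresentation whose dimension is between $5$ and $15$, so they span $W_{15}$. Since $I$ is prime, $W_{15}\not\subset I$. This proves (i).

We have $h(6)-h(3)=2838-q_6$ and $2838\equiv3\pmod9$, so (ii) follows from \eqref{equation:mod9}.

The first two claims of (iii) follow from Lemmas~\ref{lemma:Heisenberg}(iii) and~\ref{lemma:Frobenius}. The only $36$-dimensional subrepresentation of $R_7$ is $R_1W_4$, and it lies in the prime ideal $I$ if and only if $W_4$ does.
\end{proof}

Put $c_i=\Delta^ih(3)$. By Lemmas~\ref{lemma:cubics} and~\ref{lemma:quintics},
\begin{gather*}
c_0=165,\qquad c_1=330,\qquad c_2=462,\qquad c_3=462-q_6,\\
c_4=330-q_7+4q_6,\qquad c_5=165-q_8+5q_7-10q_6.
\end{gather*}
We have $c_n=d$, and $c_i=0$ for $i>n$. Lemma~\ref{lemma:positivity} applies with $t=3$, and it implies that all $c_i$ are non-negative. Since $c_{n-1}=\chi(\OO_C(n+2))=(n+2)d+\chi(\OO_C)$, inequality \eqref{equation:genus} becomes
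\begin{equation}
\label{equation:slope}
(n+2)d<2c_{n-1}.
\end{equation}

\begin{lemma}
\label{lemma:small}
One has $n\ge5$.
\end{lemma}

\begin{proof}
Suppose that $n\le4$. Since $q_6\le462$, Lemma~\ref{lemma:sextics} leaves two possibilities: $(a,q_6)=(4,84)$ and $(a,q_6)=(24,264)$. So $c_3=378$ or $c_3=198$, and in particular $n\ge3$. If $n=3$, then $d=c_3\ge198$, whereas \eqref{equation:slope} gives $5d<924$. Hence $n=4$, and
$$
7(\rho_0,\ldots,\rho_4)=(33,\ 66,\ 154,\ c_3,\ 7d).
$$
Inequality $(P_3)$ says that $c_3\ge297$. So $c_3=378$, $q_6=84$ and $a=4$. Inequality $(P_4)$ says that $7d\ge4c_3-693$, so $d\ge117$. On the other hand, $d<126$ by \eqref{equation:slope}, and $9$ divides $d$ by \eqref{equation:mod9}. Therefore $d=117$, and $q_7=330+4\cdot84-117=549$.

By Lemmas~\ref{lemma:splitting} and~\ref{lemma:sextics}(iii), the number $(549-36)/9=57$ is a sum of numbers from the list $15,20,24,30,36,45$, with repetitions allowed. Since $57$ is odd, this sum involves $15$ or $45$. But neither $42$ nor $12$ is a sum of numbers from the list.
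\end{proof}

\begin{lemma}
\label{lemma:five}
One has $n\ne5$.
\end{lemma}

\begin{proof}
If $n=5$, then
$$
56(\rho_0,\ldots,\rho_5)=(165,\ 264,\ 462,\ 2c_3,\ 7c_4,\ 56d).
$$
Inequalities $(P_3)$ and $(P_4)$ say that
$$
2q_6\le165,\qquad 7q_7\le495+36q_6.
$$
By Lemma~\ref{lemma:sextics}, the first one gives $q_6\in\{0,24\}$. If $q_6=24$, then $q_7\ge216$, which violates the second one. So $q_6=0$ and $q_7\le70$, whence $q_7=0$. Now $(P_5)$ gives $56d\ge5775$, so $d\ge104$. This contradicts \eqref{equation:slope}, which says that $7d<660$.
\end{proof}

We are left with $n=6$. In this case
$$
252(\rho_0,\ldots,\rho_6)=(495,\ 660,\ 924,\ 3c_3,\ 7c_4,\ 28c_5,\ 252d).
$$
Inequalities $(P_3)$ and $(P_4)$ say that
$$
q_6\le33,\qquad 7q_7\le165+40q_6.
$$
As in the proof of Lemma~\ref{lemma:five}, this forces $q_6=q_7=0$. Then $(P_5)$ gives $28q_8\le495$, so $q_8=0$ by Lemma~\ref{lemma:splitting}. Finally, $(P_6)$ gives $252d\ge10395$, so $d\ge42$, while \eqref{equation:slope} gives $8d<330$. This contradiction proves Theorem~\ref{theorem:main} for $g=2$.

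\medskip

\emph{Suppose now that $g\ge3$.} A non-trivial complex representation of $\Sp_{2g}(3)$ has dimension at least $(3^g-1)/2\ge13$ by \cite{LS74}. By Lemma~\ref{lemma:Heisenberg}, every representation of $G$ of dimension at most $12$ is therefore trivial.

Since $12-M<0$, the vanishing \eqref{equation:Nadel} holds for all $m\ge0$. In particular, $V$ is connected, and so it is irreducible. Since $q_1=0$, we have $n\ge1$. As in the proof of Lemma~\ref{lemma:positivity}, $H^i(\OO_V(m))=0$ for $i<n$ and $m<0$. Together with \eqref{equation:Nadel}, this shows that the ring $R/I$ is Cohen--Macaulay.

Let $k=M-1-n\ge2$ be the codimension of $V$. Reducing $R/I$ modulo $n+1$ general linear forms, we get an Artinian quotient of a polynomial ring in $k$ variables with the same graded Betti numbers. Let $\eta_i$ be its Hilbert function. Then $d=\sum\eta_i$ and $\chi(\OO_C)=\sum(1-i)\eta_i$. So \eqref{equation:genus} becomes
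\begin{equation}
\label{equation:h-vector}
\sum_{i\ge0}(12-k-2i)\eta_i>0.
\end{equation}

Let $m\ge2$ be the smallest degree with $q_m\ne0$. For $i<m$ we have $\eta_i=\binom{i+k-1}{i}$, and the mean of $0,\ldots,m-1$ with these weights is $k(m-1)/(k+1)$. The remaining $\eta_i$ can only increase the mean. Hence \eqref{equation:h-vector} gives
$$
m-1<\frac{(12-k)(k+1)}{2k}.
$$
We also have $q_m\le\binom{m+k-1}{m}$. So $k\le10$, and the following bounds hold:
\begin{equation}
\label{equation:table}
\begin{array}{c|ccccccccc}
k&2&3&4&5&6&7&8&9&10\\ \hline
m\le&8&6&5&5&4&3&3&2&2\\
q_m\le&9&28&56&126&126&84&120&45&55
\end{array}
\end{equation}
By Lemma~\ref{lemma:twelve}, the representation $I_m$ is non-trivial, so $q_m\ge13$. Thus $k\ge3$ and $m\le6$.

\begin{lemma}
\label{lemma:generators}
Let $l\in\{2,4,5\}$. If $I$ has minimal generators of degree $l$, then it has at least $13\cdot27=351$ of them.
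\end{lemma}

\begin{proof}
Let $W$ be an invariant complement to $R_1I_{l-1}$ in $I_l$, and suppose that $0<\dim W<351$. The factor $J$ in Lemma~\ref{lemma:Heisenberg}(i) has dimension at most $12$, so $W$ is a sum of copies of $R_1$ or of $R_1^\vee$. Hence $W$ contains a form $f\ne0$ that is fixed by all substitutions (b) with $Q(0)=0$. In other words, $f$ has weight $(0,0)$.

Let $x_{v_1}\cdots x_{v_5}$ be a monomial of $x_0^{5-l}f$. Evaluating linear functions at $v_1,\ldots,v_5$ gives a self-orthogonal code of length $5$, so these vectors span a space of dimension at most $2$. By Remark~\ref{remark:table}, the monomial has the form $x_0^2x_v^3$. For each $l\in\{2,4,5\}$, this implies that $x_0$ divides $f$. Since $I$ is prime, $f\in R_1I_{l-1}$, which is a contradiction.
\end{proof}

Since $q_m\le126$, Lemma~\ref{lemma:generators} shows that $m=3$ or $m=6$. By Lemma~\ref{lemma:Heisenberg}(ii), $I_m$ consists of $N$-invariants. By Lemma~\ref{lemma:Heisenberg}(iii), it has no linear syzygies. If $m=6$, then $k=3$ by \eqref{equation:table}. Counting forms of degree $7$ in three variables, we get $3q_6\le36$, contrary to $q_6\ge13$.

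Hence $m=3$ and $k\le8$. The ideal $I$ has at most $\binom{k+3}{4}\le330$ minimal generators of degree $4$, so it has none by Lemma~\ref{lemma:generators}.

We claim that $R_2\otimes R_3^N\to R_5$ is injective. If not, then after a translation we find a linear relation among products $x_wx_{-w}F_u$ of the same weight $(0,-u^2-w^2)$. Over $\F_3$, the element $u^2+w^2$ determines the unordered pair of classes of $u$ and $w$ in $A/\{\pm1\}$. So $x_wx_{-w}F_u$ and $x_ux_{-u}F_w$ are proportional for some $u\ne\pm w$. This is impossible, since no variable divides $F_u$.

Thus the minimal generators of $I$ have no syzygies of degree at most $5$. The same holds after the reduction to $k$ variables, and so
$$
13\le q_3\le\binom{k+4}{5}\Big/\binom{k+1}{2}=\frac{(k+2)(k+3)(k+4)}{60}.
$$
Therefore $k\in\{7,8\}$ and $q_3\le22$. If $k=7$, then the left hand side of \eqref{equation:h-vector} is at most $5+21+28-(84-q_3)<0$. If $k=8$, then it is at most $4+16-2(120-q_3)<0$. Both cases contradict \eqref{equation:h-vector}, and Theorem~\ref{theorem:main} is proved.

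\end{document}
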